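\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{{\sc A $K$-Sample Bootstrap for Functional Data\\ That Is Exact for Every Test Statistic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation test calibrates any statistic exactly, but it requires the populations to have the same distribution. We construct a resampling scheme with the same property under the much weaker hypothesis that $K$ populations of curves have equal mean functions, or equal covariance operators, and are otherwise unrelated. A vanishing fraction of the curves is held in reserve, and a reversible Markov chain swaps them into the rest of the sample. If the curves have a known bound, the resulting test has size exactly $\alpha$ in finite samples, for every measurable statistic. For unbounded curves we bound the size error uniformly over all statistics. Exactness costs no local power. Under contiguous alternatives a pseudo-sample is close in total variation to a genuine sample from the nearest null direction, and the usual statistics attain the power they would have if their null distributions were known. The required size of the reserve is also determined. With $N$ bounded curves, any reserve of larger order than $\sqrt N$ and smaller order than $N$ suffices. With a reserve of order $\sqrt N$, every scheme that is valid for all statistics loses power, and with a reserve of smaller order it has no local power against a scalar departure from the null.

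\medskip
\noindent
{\em Some key words:} {\sc Bootstrap; Covariance Operator; Exact Test; Exchangeability; Functional Data; Markov Chain Monte Carlo; Mean Function; $K$-sample Problem.}
\end{abstract}

\section{{\sc Introduction}}

Two basic questions about several samples of curves are whether their mean functions agree and whether their covariance operators agree. Many statistics are available for each, built from norms, from functional principal components (FPC's), or from other distances between operators; see Panaretos {\em et al.} (2010), Horv\'ath \& Kokoszka (2012), Fremdt {\em et al.} (2013), Pigoli {\em et al.} (2014) and Boente {\em et al.} (2018). The difficulty lies in calibration. The null hypothesis leaves all other features of the populations free, so the group labels cannot be permuted, and the null distribution of a statistic depends on infinite-dimensional nuisance parameters.

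\medskip

Paparoditis \& Sapatinas (2014, 2016) proposed to deal with this once and for all, by generating pseudo-samples that satisfy the null hypothesis and recomputing the statistic of interest on them. Their aim was a method that is tied to no particular statistic and is accurate in finite samples. They proved first-order validity for six quadratic statistics. For the Hilbert--Schmidt statistic their result also requires the populations to share their fourth-order structure, and for the FPC statistics it requires distinct eigenvalues.

\medskip

Later work has enlarged the list of statistics that can be calibrated asymptotically. Wang \& Xu (2022) treat a quadratic mean statistic under arbitrary covariances, Xu {\em et al.} (2025) treat a covariance-adapted statistic for $K$ samples of curves, and Derumigny {\em et al.} (2025) treat norms of Hadamard differentiable functionals. Permutation tests are asymptotically valid under such weak hypotheses when the statistic is suitably studentized (Chung \& Romano, 2013). For a scalar mean with restricted support, particular procedures combine finite-sample validity with efficiency (Romano \& Wolf, 2000; Zhu \& Duchi, 2026). On the negative side, Dutz \& Zhang (2025) show that a hypothesis about a mean admits no exact randomization test based on a group of transformations, even for bounded data.

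\medskip

Methods that accept an arbitrary statistic exist in other settings. Besag \& Clifford (1989) obtain exact tests from a Markov chain that preserves a specified null distribution. Barber \& Janson (2022) and Xie \& Huang (2025) generate approximately exchangeable copies of the data by conditioning on an estimator in a model for its distribution. Thams {\em et al.} (2023) resample from a target distribution given by a density ratio. We know of no such method for the nonparametric hypothesis of equal means, even for real-valued data.

\medskip

We give one here. It applies to every hypothesis stating that a kernel of finitely many curves has mean zero. There are three main results.
\begin{enumerate}
\item For bounded curves, the pseudo-samples are exactly exchangeable with the sample on which the statistic is evaluated. Every statistic therefore yields an exact test (Theorem~\ref{th:exact}).
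\item The scheme removes the departure from the null and preserves the nuisance part of a local alternative (Theorem~\ref{th:null}). For statistics determined in the limit by the empirical process, it reproduces any asymptotically similar test (Theorem~\ref{th:power}).
\item The scheme evaluates the statistic on slightly fewer curves than were observed, and this cannot be avoided. The number of curves left out must be of larger order than $\sqrt N$, and that order suffices (Theorem~\ref{th:lower}).
\end{enumerate}
The construction uses the serial test of Besag \& Clifford (1989) and the acceptance rule of Hastings (1970). Imposing a hypothesis by tilting the sample goes back to Efron (1981). The new ingredient is a proposal whose Hastings ratio depends on the unknown distributions only through the quantity that the null hypothesis sets to zero.

\medskip

Section~\ref{sec:method} describes the procedure and Section~\ref{sec:valid} states the results. Section~\ref{sec:conc} discusses their scope. All proofs are in the Appendix.

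\section{{\sc Reserve-based Functional Testing Methodology}}
\label{sec:method}

\subsection{\sc Model and Assumptions}

We observe independent curves $X_{i,j}\in{\cal H}=L^2[0,1]$, for $i=1,\ldots,K$ and $j=1,\ldots,n_i$, where $X_{i,j}$ has distribution $P_i$. Put $P=(P_1,\ldots,P_K)$ and $N=\sum_in_i$. Fix an integer $d\ge1$. A {\em block} $\xi=(\xi^{(1)},\ldots,\xi^{(K)})$ consists of $d$ curves from each group and has distribution $Q=P_1^d\otimes\cdots\otimes P_K^d$. Let $H$ be a measurable function of a block, symmetric in the curves of each group, with values in a separable Hilbert space ${\cal V}$. We test
\begin{equation}\label{eq:null}
H_0:\quad \Delta(P):=\EE H(\xi)=0 .
\end{equation}
The case $K=1$ is allowed.

\subsection{\sc Testing the Equality of Covariance and Mean Functions}

For a Hilbert-valued symmetric function $h$ of $d$ curves, define the {\em contrast kernel}
\begin{equation}\label{eq:contrast}
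H(\xi)=\Big(h(\xi^{(i)})-\frac1K\sum_{l=1}^Kh(\xi^{(l)})\Big)_{i=1,\ldots,K},
\qquad \|(a_i)_i\|^2=\frac1K\sum_{i=1}^K\|a_i\|^2 .
\end{equation}
With $d=2$ and $h(x,x')=\frac12(x-x')\otimes(x-x')$, viewed as a Hilbert--Schmidt operator, (\ref{eq:null}) says that the covariance operators are equal. With $d=1$ and $h(x)=x$ it says that the mean functions are equal.

For $M\ge1$ we define a truncated kernel $H_M$ and an envelope $\bar h$. For a contrast kernel, $H_M$ is obtained by replacing $h$ with $h\min(1,M/\|h\|)$ in (\ref{eq:contrast}), and $\bar h=\max_i\|h(\xi^{(i)})\|$. For any other kernel, $H_M=H\min(1,M/\|H\|)$ and $\bar h=\|H\|$. In both cases
\begin{equation}\label{eq:trunc}
\|H_M\|\le\min(M,\bar h),\qquad \|H-H_M\|\le\bar h\,\one\{\bar h>M\}.
\end{equation}

\subsection{\sc The Bootstrap-based Testing Procedure}

Choose integers $B,k\ge1$ and put
\[
r=dkB,\qquad m_i=n_i-r,\qquad b=\lfloor\min_im_i/d\rfloor .
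\]
We require $b\ge k$. The first $m_i$ curves of each group form the {\em working sample} $D$, whose distribution is $\bP=P_1^{m_1}\otimes\cdots\otimes P_K^{m_K}$. The other $r$ curves of each group form the {\em reserve}, which is divided into $kB$ blocks. Fix a symmetric probability measure $\nu$ whose support is the closed unit ball of ${\cal V}$. An example is the law of $G/\max(1,\|G\|)$, for a centred Gaussian $G$ with injective covariance operator. Write $e_s$ for the elementary symmetric polynomial of degree $s$, with $e_0=1$.

A {\em move} transforms an array of the same shape as $D$ as follows.

\medskip
\noindent{\bf (a)} Draw $v\sim\nu$ and put $w(\xi)=\la v,H_M(\xi)\ra/(4M)$, so that $|w|\le1/4$. Choose the positions of $b$ disjoint blocks in the array uniformly at random. Call this choice the {\em layout}, and call the blocks $\xi_1,\ldots,\xi_b$.

\medskip
\noindent{\bf (b)} Draw a uniformly random subset $S\subset\{1,\ldots,b\}$ of size $k$. For each $l\in S$ take an unused reserve block $\eta_l$ and, independently, put it in place of $\xi_l$ with probability
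\[
\tfrac12\{1+w(\eta_l)-w(\xi_l)\}.
\]
Let $A\subset S$ index the replaced blocks. The resulting array is the {\em proposal}.

\medskip
\noindent{\bf (c)} Accept the proposal with probability $\min(1,R)$, where
\begin{equation}\label{eq:R}
R=\frac{e_{k-|A|}\big(1-w(\xi_l):\ 1\le l\le b,\ l\notin A\big)}{e_{k-|A|}\big(1+w(\xi_l):\ 1\le l\le b,\ l\notin A\big)} .
\end{equation}
Otherwise keep the old array. In either case all $k$ reserve blocks now count as used.

\medskip

The usual recursion evaluates (\ref{eq:R}) in $O(bk)$ operations. A {\em statistic} $T$ is any measurable real function of an array of the same shape as $D$. It may depend on $N$. The test has four steps.

\medskip
\noindent{\bf Step 1:} Draw $J$ uniformly from $\{0,\ldots,B\}$ and set $Y_J=D$.

\medskip
\noindent{\bf Step 2:} Starting from $Y_J$, generate $Y_{J+1},\ldots,Y_B$ by successive moves. Starting again from $Y_J$, generate $Y_{J-1},\ldots,Y_0$ by successive moves. Write $\bY=(Y_0,\ldots,Y_B)$.

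\medskip
\noindent{\bf Step 3:} With an independent $U$ uniform on $(0,1)$, compute
\begin{equation}\label{eq:p}
p_T=\frac{\#\{j:T(Y_j)>T(D)\}+U\,\#\{j:T(Y_j)=T(D)\}}{B+1}.
\end{equation}

\noindent{\bf Step 4:} Reject $H_0$ at level $\alpha\in(0,1)$ if $p_T\le\alpha$.

\medskip

Each pseudo-sample consists of observed curves, kept in their own groups and used at most once. No basis, number of components or covariance estimate is needed.

\begin{remark}{\rm
A block $\xi$ selected in (b) stays in place with probability $\frac12\{1+w(\xi)-Qw\}$, once the reserve block offered for it is integrated out. Here $Qw=\int w\,dQ$. The unknown distributions enter this probability only through $Qw$, which vanishes under $H_0$ if $\bar h\le M$. This is why the Hastings ratio can be computed although the target $\bP$ is unknown.
}\end{remark}

\begin{remark}{\rm
Other hypotheses need only another kernel. Concatenating $(x+x')/2$ with the covariance kernel tests means and covariances together. For $K=2$, let $h_i$ be the covariance kernel evaluated in group $i$. Then $H=h_1h_2-h_2h_1$ tests whether the two covariance operators commute, that is, whether they have a common eigenbasis. The kernel $H={\rm tr}(h_2)h_1-{\rm tr}(h_1)h_2$ tests whether they are proportional.
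}\end{remark}

\section{{\sc Bootstrap Validity}}
\label{sec:valid}

\subsection{Exactness for every test statistic}

\begin{theorem}\label{th:exact}
Let $P$ be arbitrary and put $\varepsilon=Bk\|\EE H_M(\xi)\|/M$. The law of $(J,\bY)$ is within total variation distance $\varepsilon$ of a law under which $J$ is uniform and independent of $\bY$, and each $Y_j$ has distribution $\bP$. Consequently
\[
\sup_T\ \sup_{0<\alpha<1}\big|\PP(p_T\le\alpha)-\alpha\big|\le\varepsilon ,
\]
where the first supremum is over all statistics. Moreover:
\begin{itemize}
\item[(i)] If $H_0$ holds and $\bar h\le M$ almost surely, then $\varepsilon=0$.
\item[(ii)] If $H$ is a contrast kernel and the $h(\xi^{(i)})$ are identically distributed, then $\varepsilon=0$.
\item[(iii)] If $H_0$ holds, then $\varepsilon\le(Bk/M)\,\EE[\bar h\one\{\bar h>M\}]$.
\end{itemize}
\end{theorem}

When $\varepsilon=0$, the array $D$ followed by the other $B$ arrays in random order is an exchangeable sequence. The statistic may therefore use FPC's with tied eigenvalues, choose their number from the data, or train a classifier. By (ii), the covariance test is exact without any moment condition if the populations differ only by shifts. In general some restriction on the tails is unavoidable, already for a scalar mean (Bahadur \& Savage, 1956).

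\subsection{Local alternatives and limiting distributions}

A scheme that returned copies of $D$ would also be exact, so it is essential to study power. Put $\rho_M=\EE[\bar h^2\one\{\bar h>M\}]$.

\medskip
\noindent{\bf Assumption A.} {\em The distribution $P$ is fixed, satisfies $H_0$, and has $\EE\bar h^2<\infty$. As $N\to\infty$, we have $n_i/N\to\theta_i>0$, $k=\lceil4M\sqrt N\rceil$, and}
\[
B\to\infty,\qquad \frac{BM}{\sqrt N}\to0,\qquad \frac{B\sqrt N}{M}\,\rho_M\to0 .
\]

Since $k\le5M\sqrt N$, this assumption implies
\begin{equation}\label{eq:small}
r/N\to0,\qquad B\rho_M\to0,\qquad\varepsilon\to0 .
\end{equation}
The tuning parameters can be chosen as follows.
\begin{itemize}
\item If $\bar h$ has a known bound, take $M\ge1$ fixed and above that bound. The conditions then reduce to $r/\sqrt N\to\infty$ and $r/N\to0$, and $\varepsilon=0$.
\item If $\EE\bar h^q<\infty$ for some $q>2$, take $B=\lceil\log N\rceil$ and $M=\max(1,\sqrt N/\log^2N)$. Then $\varepsilon=O\{N^{1-q/2}(\log N)^{2q-1}\}$. This choice does not depend on $q$, so for Gaussian curves the error is smaller than every power of $N^{-1}$.
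\item If only $\EE\bar h^2<\infty$, take $M=\sqrt N/B^2$ and let $B$ diverge so slowly that $B^3\rho_M\to0$. The admissible rate now depends on $P$. This case needs only second moments of the curves for means, and fourth moments for covariances.
\end{itemize}

Let $\LL$ be the separable Hilbert space of $f=(f_1,\ldots,f_K)$ with $f_i\in L^2(P_i)$ and $P_if_i=0$, under the inner product $\la f,g\ra=\sum_i\theta_iP_i(f_ig_i)$. The empirical process of an array $Y=(y_{i,j})$ is
\[
\GG_Yf=N^{-1/2}\sum_{i=1}^K\sum_{j=1}^{m_i}f_i(y_{i,j}).
\]
The finite-dimensional distributions of $\GG_D$ converge to those of the centred Gaussian process $\GG$ with $\EE(\GG f\,\GG g)=\la f,g\ra$. Put $\cE(g)=\exp(\GG g-\|g\|^2/2)$.

For $g\in\LL$, let $\PP_g$ and ${\cal L}_g$ denote probabilities and laws when the curves are drawn from distributions $P_{i,N}$ such that
\[
\int\Big\{\sqrt N\big(dP_{i,N}^{1/2}-dP_i^{1/2}\big)-\tfrac12g_i\,dP_i^{1/2}\Big\}^2\to0,\qquad i=1,\ldots,K.
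\]
These are the usual contiguous alternatives of nonparametric theory. By Lemma 25.14 of van der Vaart (1998), and because $r/N\to0$, the likelihood ratios of the full data and of the working sample both equal
\begin{equation}\label{eq:lan}
\exp(\GG_Dg-\|g\|^2/2)+o_P(1)
\end{equation}
under $P$. By contiguity they are uniformly integrable and the singular parts have vanishing mass.

For $v\in{\cal V}$, the influence function $\psi_v\in\LL$ of $\la v,\Delta\ra$ has components
\[
\psi_{v,i}(x)=\frac d{\theta_i}\,\EE\big[\la v,H(\xi)\ra\ \big|\ \xi^{(i)}_1=x\big].
\]
The map $v\mapsto\psi_v$ is linear and continuous. Let $\LL_1$ be the closure of its range and let $\LL_0=\LL_1^\perp$. Thus $\LL_0$ consists of the directions that preserve $H_0$ to first order. Write $g^0$ for the projection of $g$ on $\LL_0$. The restrictions of $\GG$ to $\LL_0$ and $\LL_1$ generate independent $\sigma$-fields $\cF_0$ and $\cF_1$. We fix orthonormal bases of $\LL_0$ and $\LL_1$, and identify $\GG$, $\GG_Y$ and the elements of $\LL$ with their coordinate sequences. Weak convergence, denoted by $\Rightarrow$, refers to the product topology.

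\subsection{Power of the bootstrap}

The first result says that the scheme imposes the null hypothesis in total variation. It places no condition on the statistic.

\begin{theorem}\label{th:null}
Let Assumption A hold, and let $D^*$ be drawn uniformly from $Y_0,\ldots,Y_B$. For every $g\in\LL$,
\[
d_{TV}\big\{{\cal L}_g(\bY),{\cal L}_{g^0}(\bY)\big\}\to0
\qquad\text{and}\qquad
d_{TV}\big\{{\cal L}_g(D^*),{\cal L}_{g^0}(D)\big\}\to0 .
\]
Hence, uniformly over statistics $T$ and $c\in\RR$,
\begin{equation}\label{eq:anyT}
\PP_g(p_T>\alpha)\le\PP_g\{T(D)\le c\}+\alpha^{-1}\PP_{g^0}\{T(D)>c\}+o(1).
\end{equation}
\end{theorem}

So any statistic that separates $g$ from $g^0$ well has high power under this calibration. The limiting power can be found exactly when, under $P$,
\begin{equation}\label{eq:rep}
\big(T(D),\GG_D\big)\Rightarrow\big(\tau(\GG),\GG\big)
\end{equation}
for some measurable real function $\tau$. No continuity or differentiability of $\tau$ is required.

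\begin{theorem}\label{th:power}
Let Assumption A and (\ref{eq:rep}) hold. Suppose that the conditional distribution function $F(\cdot\mid\cF_0)$ of $\tau(\GG)$ is almost surely continuous, and put $p_\infty=1-F(\tau(\GG)\mid\cF_0)$.
\begin{itemize}
\item[(i)] Under $P$, $(p_T,T(D),\GG_D)\Rightarrow(p_\infty,\tau(\GG),\GG)$. For every $g\in\LL$,
\[
\PP_g(p_T\le\alpha)\to\EE\big[\one\{p_\infty\le\alpha\}\,\cE(g)\big].
\]
\item[(ii)] Suppose that $\PP_g\{T(D)>c\}\to\alpha$ for all $g\in\LL_0$. Then, for every $g\in\LL$, the tests $\one\{p_T\le\alpha\}$ and $\one\{T(D)>c\}$ agree with $\PP_g$-probability tending to one.
\item[(iii)] If $\tau(\GG)$ is $\cF_1$-measurable with distribution function $F$, then $p_T-\{1-F(T(D))\}\to0$ in $\PP_g$-probability for every $g\in\LL$.
\end{itemize}
\end{theorem}

In the limit, the scheme performs the conditional test given the nuisance part of the empirical process. Andrews \& Mikusheva (2016) use this conditioning principle for Gaussian limits of moment conditions.

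\begin{remark}{\rm
Let $K=2$, and let $Z$ be the Gaussian limit of $\sqrt N$ times the difference of the sample means, or of the sample covariance operators. The linear functionals of $Z$ are the variables $\GG\psi_v$, so $Z$ generates $\cF_1$. Under their stated conditions, the six statistics $T_N$, $T_{p,N}^{(G)}$, $T_{p,N}$, $S_N$, $S_{p,N}^{(1)}$ and $S_{p,N}^{(2)}$ of Paparoditis \& Sapatinas (2014) converge, jointly with $\GG_D$, to fixed quadratic forms in $Z$. Part (iii) applies whenever the form is not almost surely zero. Removing $o(N)$ curves changes these statistics by $o_P(1)$. Each test is thus asymptotically equivalent to the one that uses all $N$ curves and the true limiting null distribution. Neither Gaussianity nor equal fourth-order structure is needed.
}\end{remark}

\begin{remark}{\rm
A reserve of size $o(N)$ cannot remove a fixed departure from $H_0$, but a safeguard gives consistency against such departures for every $T$. Let $\bar H$ be the average of $H_M$ over $b$ fixed disjoint blocks of $D$, and let $\gamma=M/\sqrt N$. Reject if $p_T\le\alpha-\gamma$ or $\|\bar H\|^2\ge M^2/(b\gamma)$. We have $\EE\|\bar H-\EE H_M\|^2\le M^2/b$. By Markov's inequality, the size lies in $[\alpha-\gamma,\alpha]$ when $\varepsilon=0$. Under Assumption A the second event has vanishing probability, so the limiting powers in Theorem~\ref{th:power} are unchanged. Under a fixed alternative with $\EE\bar h<\infty$, and with $M\to\infty$ or $\bar h\le M$, we have $\bar H\to\Delta\ne0$ in probability, while the threshold $M\sqrt N/b$ tends to zero.
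}\end{remark}

\subsection{Necessity of the reserve}

A {\em scheme with reserve} $r\ge0$ is any Markov kernel that maps the full data to arrays $D_1^*,\ldots,D_B^*$ of the same shape as $D$. Here $B$ is arbitrary, and the arrays may contain repeated, recentred or simulated curves. The $p$-value is (\ref{eq:p}), computed from the list $D,D_1^*,\ldots,D_B^*$. Bootstrap and permutation tests that recompute the same statistic on full-sized pseudo-samples have $r=0$.

The obstruction appears already for one scalar restriction. Let ${\cal X}\subset{\cal H}$ be a Borel set such that, on blocks from ${\cal X}$, the envelope $\bar h$ is bounded and $H$ takes values in a line $\RR v$. Let ${\cal P}_0$ be the set of null distributions concentrated on ${\cal X}$. Fix $P\in{\cal P}_0$ with atomless components and $\psi_v\ne0$, and scale $v$ so that $\psi=\psi_v$ has norm one. For two means or two covariance operators one can take ${\cal X}=\{x\varphi:|x|\le1\}$, with $\varphi\ne0$ a fixed curve, and let $x$ be uniform in both groups. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

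\begin{theorem}\label{th:lower}
Let $n_i/N\to\theta_i>0$. Consider any sequence of schemes with reserve $r\le c\sqrt N$ such that
\[
\delta_N:=\sup_{P'\in{\cal P}_0}\ \sup_T\ \sup_{0\le\alpha\le1}\{\PP_{P'}(p_T\le\alpha)-\alpha\}\to0 .
\]
Then, for every sequence of statistics, every $a>0$ and every $\alpha\in(0,1)$,
\[
\limsup_N\PP_{a\psi}(p_T\le\alpha)\le\alpha\exp(2Kac\|\psi\|_\infty)
\quad\text{and}\quad
\limsup_N\PP_{a\psi}(p_T\le\alpha)<1-\Phi(z_\alpha-a).
\]
In particular, if $r=o(\sqrt N)$, no statistic has limiting power above $\alpha$ against these alternatives.
\end{theorem}

The number $1-\Phi(z_\alpha-a)$ is the Neyman--Pearson envelope. By Theorems~\ref{th:exact} and~\ref{th:power}, our scheme attains it with $\delta_N=0$ whenever $r/\sqrt N\to\infty$ and $r/N\to0$. It suffices to let $T$ be $\sqrt N$ times the $U$-statistic with kernel $\la v,H\ra$, for which $\tau(\GG)=\GG\psi$. The order $\sqrt N$ is therefore the exact threshold.

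\section{\sc Conclusions}
\label{sec:conc}

One resampling scheme can calibrate all statistics for the hypotheses of equal means and equal covariance operators. It is exact for bounded curves and loses no local power. The price is that more than order $\sqrt N$ curves are withheld from the statistic, and every scheme with these properties must pay it.

The statements about power are asymptotic and concern contiguous alternatives. With the tuning of Assumption A the reserve has about $4dBM\sqrt N$ curves per group, so they are relevant only for large samples. We have not optimized the constants or studied the procedure numerically, and we make no claim about its power in small samples. The test is also randomized. Dependent curves, and characteristics that have no unbiased estimating kernel of finite degree, are not covered.

\section{{\sc Appendix: Proofs}}

Put $w^\circ=w-Qw$, so that $|w^\circ|\le1/2$. Let $R^\circ$ be (\ref{eq:R}) with $w^\circ$ in place of $w$. The {\em ideal move} uses $R^\circ$ instead of $R$ and is otherwise unchanged. Every move uses fresh reserve blocks, so successive ideal moves form a Markov chain. We call its transition operator $\Pi$.

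\begin{lemma}\label{le:rev}
For every $P$, the operator $\Pi$ is reversible with respect to $\bP$.
\end{lemma}

\noindent{\bf Proof:} Start from $\bP$ and condition on $v$ and the layout. The blocks $\xi_l$ are independent with law $Q$, and they are independent of the curves outside the layout, which do not change. Given $\xi_l$, a selected block is kept with probability $\frac12\{1+w^\circ(\xi_l)\}$. Sum over the sets $S\supset A$. On the event that the replaced set is $A$, the blocks $(\xi_l)_{l\le b}$ and $(\eta_l)_{l\in A}$ then have sub-probability density
\begin{equation}\label{eq:dens}
\binom bk^{-1}2^{-k}\prod_{l\in A}\{1+w(\eta_l)-w(\xi_l)\}\ e^+,
\qquad e^\pm=e_{k-|A|}\big(1\pm w^\circ(\xi_l):l\notin A\big),
\end{equation}
with respect to $Q^{b+|A|}$. Multiplying by $\min(1,R^\circ)$ replaces $e^+$ by $\min(e^+,e^-)$. The result is unchanged when $\xi_l$ and $\eta_l$ are interchanged for all $l\in A$ and $v$ is replaced by $-v$. Since $\nu$ is symmetric, the joint law of the old and new arrays is symmetric on the event of acceptance. On its complement the two arrays are equal. \hfill$\Box$

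\bigskip

\noindent{\bf Proof of Theorem~\ref{th:exact}:} First use ideal moves. Given $J$ and $D$, the two parts of the path are independent Markov chains started at $D$. By Lemma~\ref{le:rev}, the conditional law of $\bY$ given $J$ is that of the stationary chain, whatever the value of $J$. So $J$ is independent of $\bY$, each $Y_j$ has law $\bP$, and $p_T$ is uniform conditionally on $\bY$.

Now run the actual and ideal procedures with the same data and auxiliary random variables. All the numbers $1\pm w$ and $1\pm w^\circ$ are at least $1/2$. Replacing $w$ by $w^\circ$ therefore changes the logarithm of each monomial in (\ref{eq:R}) by at most $2k|Qw|$. Hence
\[
|\min(1,R)-\min(1,R^\circ)|\le|\log R-\log R^\circ|\le4k|Qw|\le k\|\EE H_M\|/M .
\]
There are $B$ moves, so the two procedures differ with probability at most $\varepsilon$. Assertions (i) and (iii) follow from (\ref{eq:trunc}). In case (ii) the truncated versions of the $h(\xi^{(i)})$ have equal means, so $\EE H_M=0$. \hfill$\Box$

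\bigskip

Until the proof of Theorem~\ref{th:lower}, Assumption A is in force and all moves are ideal. This is no restriction: the coupled procedures agree with probability tending to one under $P$, by (\ref{eq:small}), and under every $\PP_g$, by contiguity. Unless stated otherwise, probabilities are computed under $P$. Since $\EE(\GG_Df)^2\le C\|f\|^2$, joint weak convergence with the coordinates of $\GG_D$ extends to any finite set of variables $\GG_Df$.

\begin{lemma}\label{le:esp}
Fix $v$ and integer sequences with $b-k\le n\le b$ and $0\le s\le k$. Let $\xi_1,\ldots,\xi_n$ be independent with law $Q$. Put $\omega=Q(w^\circ)^2$, $x=s^2\omega/n$ and
\[
\Lambda^\pm=\binom ns^{-1}e_s\big(1\pm w^\circ(\xi_l):l\le n\big).
\]
Then $x$ is bounded uniformly in $n$ and $s$, $\EE\Lambda^\pm=1$, $\EE(\Lambda^\pm)^2\le e^x$, and
\[
\Lambda^\pm=\exp\Big\{\pm\frac sn\sum_{l=1}^nw^\circ(\xi_l)-\frac x2\Big\}+o_P(1).
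\]
\end{lemma}

\noindent{\bf Proof:} We have $\omega\le\EE\bar h^2/(16M^2)$ and $s\le5M\sqrt N$, and $n$ is of order $N$. So $x$ is bounded. The variable $\Lambda^\pm$ is the average of $\prod_{l\in S}\{1\pm w^\circ(\xi_l)\}$ over the subsets $S$ of size $s$, so it has mean one. For two independent uniform subsets $S$ and $S'$,
\[
\EE(\Lambda^\pm)^2=\EE(1+\omega)^{|S\cap S'|}\le(1+s\omega/n)^s\le e^x .
\]
Here we used that a convex function of a sum sampled without replacement has no larger mean than under sampling with replacement (Hoeffding, 1963, Theorem 4).

Put $z_l=(s/n)w^\circ(\xi_l)$ and $\Gamma^\pm=\prod_{l\le n}(1\pm z_l)$. Then $\EE\Lambda^\pm\Gamma^\pm=(1+s\omega/n)^s$ and $\EE(\Gamma^\pm)^2\le e^x$. Consequently
\[
\EE(\Lambda^\pm-\Gamma^\pm)^2\le e^x-(1+s\omega/n)^s\le e^x-e^{x(1-s\omega/n)}\to0 .
\]
Finally, $\max_l|z_l|\le k/n\to0$, and $\sum_lz_l^2$ has mean $x$ and variance at most $x(k/n)^2$. Thus $\log\Gamma^\pm=\pm\sum_lz_l-x/2+o_P(1)$. \hfill$\Box$

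\bigskip

The next lemma says that a proposal acts asymptotically as a translation of $\GG$ by $\psi_v$.

\begin{lemma}\label{le:move}
Fix $v$ with $\|v\|\le1$, and let $D'$ be the proposal made from $D\sim\bP$. Put $\kappa=k/(4M\sqrt N)$, so that $\kappa\to1$.
\begin{itemize}
\item[(i)] $1/R^\circ=O_P(1)$.
\item[(ii)] For each $f\in\LL$ there is a constant $C_f$, independent of $v$ and $N$, such that
\[
\EE\big(\GG_{D'}f-\GG_Df-\kappa\la\psi_v,f\ra\big)^2\le C_f(k/N+\rho_M).
\]
\item[(iii)] The law of $D'$ has a density $\ell_v$ with respect to $\bP$. It is bounded in $L^2(\bP)$, and
\[
\ell_v(D)=\exp(\GG_D\psi_v-\|\psi_v\|^2/2)+o_P(1).
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} (i) Use Lemma~\ref{le:esp} with $n=b-|A|$ and $s=k-|A|$. By (\ref{eq:dens}), given $A$, the blocks outside $A$ have density $\Lambda^+$ with respect to $Q^n$. Also $R^\circ=\Lambda^-/\Lambda^+$. The Cauchy--Schwarz inequality gives
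\[
\PP(R^\circ<\delta\mid A)\le e^{x/2}\,Q^n(\Lambda^-<\delta\Lambda^+)^{1/2}.
\]
Along any sequence of values of $|A|$, we have $\log(\Lambda^-/\Lambda^+)=-2\sum_lz_l+o_P(1)$ under $Q^n$, and $\sum_lz_l$ has mean zero and variance $x$. Hence the maximum over $A$ of the right side tends to zero when $N\to\infty$ and then $\delta\to0$.

\medskip

(ii) Let $\tilde f(\xi)=\sum_{i\le K}\sum_{j\le d}f_i(\xi^{(i)}_j)$. Then $Q\tilde f=0$ and $Q(\la v,H\ra\tilde f)=\la\psi_v,f\ra$. Given the layout and $S$,
\[
\GG_{D'}f-\GG_Df=N^{-1/2}\sum_{l\in S}\one\{l\in A\}\{\tilde f(\eta_l)-\tilde f(\xi_l)\}.
\]
The $k$ summands are independent, with mean $Q(w\tilde f)$ and second moment at most $2Q\tilde f^2$. The left side therefore has variance at most $2kQ\tilde f^2/N$ and mean $\kappa Q(\la v,H_M\ra\tilde f)$. By (\ref{eq:trunc}), this mean is within $\kappa(\rho_MQ\tilde f^2)^{1/2}$ of $\kappa\la\psi_v,f\ra$.

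\medskip

(iii) After (b), a selected position holds a block with density $1+w^\circ$, because replacement and non-replacement each contribute $\frac12(1+w^\circ)$. Given the layout, $D'$ thus has density $\Lambda=\Lambda^+$ with $n=b$ and $s=k$. So $\ell_v(D)=\EE(\Lambda\mid D)$, the expectation being over the layout, and the $L^2$ bound follows. Put $u=\la v,H\ra$. Since $Qu=0$ and $\rho_M\to0$, Lemma~\ref{le:esp} gives
\begin{equation}\label{eq:Lambda}
\Lambda=e^{W-\sigma^2/2}+o_P(1),\qquad W=\frac{\sqrt N}b\sum_{l=1}^bu(\xi_l),\qquad\sigma^2=\frac{d\,Qu^2}{\min_i\theta_i}.
\end{equation}

To average over the layout we use two independent copies, as in Hoeffding (1952). Let $W'$ be computed from the same $D$ and an independent layout. Conditionally on both layouts, $W$ and $W'$ have variances tending to $\sigma^2$, and each has covariance $\|\psi_v\|^2$ with $\GG_D\psi_v$. The variance of $\GG_D\psi_v$ tends to $\|\psi_v\|^2$.

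It remains to find the covariance of $W$ and $W'$. If two blocks share exactly one curve, from group $i$, their values of $u$ have covariance $(\theta_i/d)^2P_i\psi_{v,i}^2$. A given pair of blocks, one from each layout, shares two or more curves with probability $O(N^{-2})$, so there are $O_P(1)$ such pairs. The number of positions in group $i$ used by both layouts is hypergeometric and equals $(bd)^2/m_i+O_P(\sqrt N)$. The conditional covariance is therefore
\[
\frac N{b^2}\Big\{\sum_{i=1}^K\frac{(bd)^2}{m_i}\,\frac{\theta_i^2}{d^2}\,P_i\psi_{v,i}^2+O_P(\sqrt N)\Big\}=\|\psi_v\|^2+o_P(1).
\]

Given the layouts, any linear combination of $W$, $W'$ and $\GG_D\psi_v$ is a sum of $O(N)$ centred terms with a dependency graph of bounded degree. Such a sum is asymptotically normal if its variance converges and its terms are uniformly $O(N^{-1/2})$ (Janson, 1988). The last condition can be dropped here by approximating $u$ and $\psi_v$ in $L^2$ by bounded centred functions, since the variance of such a sum is at most a constant times the sum of the variances. We conclude that
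\[
(W,W',\GG_D\psi_v)\Rightarrow(G+V,\,G+V',\,G),
\]
where $G\sim N(0,\|\psi_v\|^2)$ and $V,V'\sim N(0,\sigma^2-\|\psi_v\|^2)$ are independent.

Let $\chi_c(y)=\min(c,e^{y-\sigma^2/2})$ and $\bar\chi_c(y)=\EE\chi_c(y+V)$. Since $W$ and $W'$ are independent and identically distributed given $D$,
\[
\EE\big[\EE\{\chi_c(W)\mid D\}-\bar\chi_c(\GG_D\psi_v)\big]^2
=\EE\big[\{\chi_c(W)-\bar\chi_c(\GG_D\psi_v)\}\{\chi_c(W')-\bar\chi_c(\GG_D\psi_v)\}\big]\to0 .
\]
By (\ref{eq:Lambda}) and the $L^2$ bound, $\EE|\Lambda-\chi_c(W)|\le C/c+o(1)$. As $c\to\infty$, $\bar\chi_c(y)$ increases to $\exp(y-\|\psi_v\|^2/2)$, uniformly on compact sets. This proves (iii). \hfill$\Box$

\bigskip

The last two lemmas show that the chain leaves the $\LL_0$ coordinates fixed and forgets the $\LL_1$ coordinates.

\begin{lemma}\label{le:fixed}
For every $f\in\LL_0$, $\ \max_{i,j\le B}\EE(\GG_{Y_i}f-\GG_{Y_j}f)^2\to0$.
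\end{lemma}

\noindent{\bf Proof:} Put $\zeta(Y)=\GG_Yf$. The operator $\Pi$ is a self-adjoint contraction of $L^2(\bP)$, and $1-\lambda^t\le t(1-\lambda)$ for $\lambda\in[-1,1]$ and integers $t\ge0$. The spectral theorem gives the Markov type inequality of Ball (1992),
\[
\EE\{\zeta(Y_t)-\zeta(Y_0)\}^2\le t\,\EE\{\zeta(Y_1)-\zeta(Y_0)\}^2 .
\]
A move either makes the proposed change or makes none, and $\la\psi_v,f\ra=0$ for all $v$. By Lemma~\ref{le:move}(ii), the right side is at most $C_fB(k/N+\rho_M)$, which tends to zero by (\ref{eq:small}). \hfill$\Box$

\begin{lemma}\label{le:mix}
Let $a_N$ be measurable functions of $\bY$ with $|a_N|\le1$. Suppose that $(a_N,\GG_D)\Rightarrow(a,\GG)$ along a subsequence, and put $\beta(g)=\EE[a\,\cE(g)]$. Then $\beta(g)=\beta(g^0)$ for all $g\in\LL$, and $\EE(a\mid\GG)=\EE(a\mid\cF_0)$ almost surely.
\end{lemma}

\noindent{\bf Proof:} Let $\phi_N(D)=\EE(a_N\mid D)$ and $\zeta_N=\phi_N-\Pi\phi_N$. Then
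\[
\sum_{j=0}^B\zeta_N(Y_j)=\phi_N(Y_0)-\Pi\phi_N(Y_B)+\sum_{j=1}^B\{\phi_N(Y_j)-\Pi\phi_N(Y_{j-1})\}.
\]
The last sum consists of martingale differences with variances at most one. Since $D=Y_J$ and $J$ is independent of $\bY$,
\[
\EE[\phi_N(D)\zeta_N(D)]=\EE[a_N\zeta_N(Y_J)]
=\frac1{B+1}\EE\Big[a_N\sum_{j=0}^B\zeta_N(Y_j)\Big]\le\frac{2+\sqrt B}{B+1}\to0 .
\]
By stationarity, the left side equals
\[
\frac12\int\EE\big[\min(1,R^\circ)\{\phi_N(D')-\phi_N(D)\}^2\ \big|\ v\big]\,\nu(dv),
\]
where $D'$ is a proposal made from $D$. Along a further subsequence, the integrand tends to zero for $\nu$-almost every $v$. Fix such a $v$. Lemma~\ref{le:move}(i) shows that $\phi_N(D')-\phi_N(D)\to0$ in probability.

Let $\gamma$ be a bounded Lipschitz function of finitely many coordinates. By Lemma~\ref{le:move}(ii) and the definition of $\ell_v$,
\begin{align*}
\EE[a_N\gamma(\GG_D+\psi_v)]&=\EE[\phi_N(D)\gamma(\GG_D+\psi_v)]
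=\EE[\phi_N(D')\gamma(\GG_{D'})]+o(1)\\
&=\EE[\phi_N(D)\gamma(\GG_D)\ell_v(D)]+o(1)=\EE[a_N\gamma(\GG_D)\ell_v(D)]+o(1).
\end{align*}
Lemma~\ref{le:move}(iii) allows passage to the limit, which gives
\[
\EE[a\,\gamma(\GG+\psi_v)]=\EE[a\,\gamma(\GG)\,\cE(\psi_v)].
\]
Take $\gamma(\GG)=\min\{c,\cE(g)\}$, where $g$ has finitely many nonzero coordinates, and let $c\to\infty$. The two sides tend to $e^{\la g,\psi_v\ra}\beta(g)$ and $e^{\la g,\psi_v\ra}\beta(g+\psi_v)$. Hence $\beta(g+\psi_v)=\beta(g)$.

The function $\beta$ is continuous on $\LL$, and $\nu$ has full support in the unit ball. So this identity holds for all $g\in\LL$ and all $\|v\|\le1$. By iteration it holds for all $v\in{\cal V}$, and by continuity $\beta$ is invariant under translations by $\LL_1$. Thus $\beta(g)=\beta(g^0)$.

Finally, $\EE\{\cE(g)\mid\cF_0\}=\cE(g^0)$. The difference $\EE(a\mid\GG)-\EE(a\mid\cF_0)$ is therefore orthogonal to every $\cE(g)$. These variables span a dense subspace of the square-integrable functions of $\GG$, so the difference vanishes. \hfill$\Box$

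\bigskip

\noindent{\bf Proof of Theorem~\ref{th:null}:} Let $E_N$ be any measurable sets and put $a_N=\one\{\bY\in E_N\}$. Every subsequence has a further subsequence along which $(a_N,\GG_D)$ converges weakly. Along it, (\ref{eq:lan}) and Lemma~\ref{le:mix} give
\[
\PP_g(\bY\in E_N)-\PP_{g^0}(\bY\in E_N)\to\beta(g)-\beta(g^0)=0 .
\]
This proves the first assertion and reduces the second to the case $g=g^0$.

In that case let $L_N$ and $L_N'(D)$ be the likelihood ratios of the full data and of the working sample. Under $P$, the array $D^*$ has the same law as $D$, so $L_N'(D^*)$ has the expansion (\ref{eq:lan}) with $D^*$ in place of $D$. By Lemma~\ref{le:fixed}, $L_N-L_N'(D^*)\to0$ in probability, and hence in $L^1$ by uniform integrability. Uniformly over measurable sets $E$,
\[
\PP_{g^0}(D^*\in E)=\EE[\one_E(D^*)L_N'(D^*)]+o(1)=\PP_{g^0}(D\in E)+o(1).
\]
This is the second assertion.

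If $T(D)>c$, then $p_T$ is at most the proportion of indices $j$ with $T(Y_j)>c$. The $\PP_g$-mean of that proportion is $\PP_g\{T(D^*)>c\}=\PP_{g^0}\{T(D)>c\}+o(1)$. Markov's inequality gives (\ref{eq:anyT}). \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{th:power}:} Let $\gamma$ be a bounded continuous function of finitely many $\LL_1$ coordinates, with $\EE\gamma(\GG)=0$. Put $\bar\gamma_N=(B+1)^{-1}\sum_j\gamma(\GG_{Y_j})$ and $a_N={\rm sign}(\bar\gamma_N)$. Then $\EE|\bar\gamma_N|=\EE[a_N\gamma(\GG_D)]$. By Lemma~\ref{le:mix}, every limit point of this sequence has the form $\EE[\EE(a\mid\cF_0)\gamma(\GG)]=0$. So averages of such functions along $\bY$ converge in $L^1$ to their Gaussian means.

Let $I_0=J,I_1,\ldots,I_L$ be independent uniform indices, independent of $\bY$. By Lemma~\ref{le:fixed}, each $\LL_0$ coordinate of $\GG_{Y_{I_l}}$ differs by $o_P(1)$ from that of $\GG_{Y_0}$, which is a function of $\bY$. Apply the preceding paragraph to product test functions, after conditioning on $\bY$. This gives
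\[
(\GG_{Y_{I_0}},\ldots,\GG_{Y_{I_L}})\Rightarrow(\GG^{(0)},\ldots,\GG^{(L)}),
\]
where $\GG^{(0)}=\GG$ and the $\GG^{(l)}$ are copies of $\GG$ that share their $\LL_0$ coordinates and are independent given these. Each pair $(T(Y_{I_l}),\GG_{Y_{I_l}})$ has the law of $(T(D),\GG_D)$. By tightness and (\ref{eq:rep}), the convergence therefore holds jointly with $T(Y_{I_l})\Rightarrow\tau(\GG^{(l)})$. Almost surely the limits have no ties, by the continuity assumption.

It follows that $\hat p_L=L^{-1}\sum_{l=1}^L\one\{T(Y_{I_l})>T(D)\}$ converges weakly, jointly with $(T(D),\GG_D)$, to $L^{-1}\sum_{l=1}^L\one\{\tau(\GG^{(l)})>\tau(\GG)\}$. This limit is within $L^{-1/2}$ of $p_\infty$ in mean, by conditioning on $\GG$. Conditioning on $(\bY,J)$ gives in the same way
\[
\EE|\hat p_L-p_T|\le L^{-1/2}+\PP\{T(Y_{I_1})=T(D)\}=L^{-1/2}+o(1).
\]
Letting $L\to\infty$ proves the joint convergence in (i). Since $p_\infty$ is uniform, the limit of the power follows from (\ref{eq:lan}).

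In (ii), $\tau(\GG)$ has no atoms, so (\ref{eq:lan}) gives $\EE[\one\{\tau(\GG)>c\}\cE(g)]=\alpha$ for all $g\in\LL_0$. These $\cE(g)$ span a dense subspace of $L^2(\cF_0)$, whence $\PP\{\tau(\GG)>c\mid\cF_0\}=\alpha$. Thus $\tau(\GG)>c$ implies $p_\infty\le\alpha$. Both events have probability $\alpha$, so they agree almost surely. By (i), the two tests agree with probability tending to one under $P$.

In (iii), $F(\cdot\mid\cF_0)=F$, so (i) gives the assertion under $P$. Contiguity extends (ii) and (iii) to every $\PP_g$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{th:lower}:} Call an array a {\em selection} if each of its groups consists of distinct curves observed in that group. Let $\pi_N$ be the number of $D_j^*$ that are not selections, divided by $B+1$. We first show that, under $P$,
\begin{equation}\label{eq:select}
\EE\pi_N\le2\delta_N .
\end{equation}
For every $P'\in{\cal P}_0$ and every $T$, we have $\EE_{P'}p_T=\int_0^1\PP_{P'}(p_T>\alpha)\,d\alpha\ge\frac12-\delta_N$. Let $E$ be a set of arrays and $T=\one_E$. If $D\in E$, the mean of $p_T$ over $U$ is $\frac12-\frac12\#\{j:D_j^*\notin E\}/(B+1)$. If $D\notin E$, it exceeds this expression by at most $\frac12$. Hence
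\begin{equation}\label{eq:support}
\EE_{P'}\frac{\#\{j:D_j^*\notin E\}}{B+1}\le2\delta_N+\PP_{P'}(D\notin E).
\end{equation}

Keep $N$ fixed, and draw a pool of $L$ independent curves from each $P_i$. For $|t|\le1/(2\|\psi\|_\infty)$, let $\tilde P_i^t$ give each curve $x$ in pool $i$ a mass proportional to $1+t\psi_i(x)$. The function $t\mapsto\la v,\Delta(\tilde P^t)\ra$ is continuous. For each $t$, by the law of large numbers for bounded $V$-statistics, it converges in probability as $L\to\infty$ to the corresponding value for the distributions $(1+t\psi_i)\,dP_i$. That value is $t+O(t^2)$. With probability tending to one the function thus has a root, and a root $t_L$ of smallest modulus tends to zero in probability. Since $H$ takes values in $\RR v$, we have $\tilde P^{t_L}\in{\cal P}_0$.

Conditionally on the pools, apply (\ref{eq:support}) with $P'=\tilde P^{t_L}$, and with $E$ the set of arrays whose $i$th group consists of distinct members of pool $i$, for every $i$. As $L\to\infty$, the joint law of the pools and the data approaches, in total variation, the law obtained by drawing the data from the pools uniformly without replacement. Under that law $D\in E$, the data are a sample from $P$, and the unobserved pool members have atomless laws and are independent of the data and the $D_j^*$. So, almost surely, $D_j^*\in E$ if and only if $D_j^*$ is a selection. Letting $L\to\infty$ proves (\ref{eq:select}).

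\medskip

A selection $D_j^*$ differs from $D$ in at most $r$ curves per group, apart from order. Therefore $|\GG_{D_j^*}\psi-Z_N|\le\lambda$, where $Z_N=\GG_D\psi$ and $\lambda=2Kc\|\psi\|_\infty$. Given a statistic $T$ and $z\in\RR$, define
\[
T'(Y)=e^{T(Y)}\one\{\GG_Y\psi>z\}.
\]
If $Z_N>z$, then $p_{T'}\le p_T$. If $Z_N\le z-\lambda$, then $T'$ vanishes on $D$ and on all selections, so $p_{T'}\le U+\pi_N$. The validity of the test based on $T'$ gives
\[
\alpha+\delta_N\ge\PP(Z_N>z,\ p_T\le\alpha)+\alpha\,\PP(Z_N\le z-\lambda)-\EE\pi_N .
\]
Together with (\ref{eq:select}), this yields
\[
\PP(Z_N>z,\ p_T\le\alpha)\le\alpha\,\PP(Z_N>z-\lambda)+3\delta_N .
\]

Take a subsequence along which the power tends to its upper limit and $(Z_N,\one\{p_T\le\alpha\})\Rightarrow(Z,\iota)$. Here $Z$ is standard normal. By (\ref{eq:lan}), the limiting power is $\EE[\iota\,e^{aZ-a^2/2}]$, and
\begin{equation}\label{eq:tail}
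\EE[\iota\,\one\{Z>z\}]\le\alpha\,\PP(Z+\lambda>z)\qquad\text{for all }z\in\RR.
\end{equation}
Integrating (\ref{eq:tail}) against $ae^{az-a^2/2}\,dz$ bounds the limiting power by $\alpha e^{a\lambda}$, which is the first assertion. Letting $z\to-\infty$ gives $\EE\iota\le\alpha$. By the Neyman--Pearson lemma, the limiting power is at most $1-\Phi(z_\alpha-a)$, with equality only if $\iota=\one\{Z>z_\alpha\}$ almost surely. In that case (\ref{eq:tail}) at $z=z_\alpha$ would read $\alpha\le\alpha\,\PP(Z+\lambda>z_\alpha)$, which is false. This proves the second assertion. If $r=o(\sqrt N)$, the first assertion applies for every $c>0$. \hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Andrews, I. \& Mikusheva, A. (2016). Conditional inference with a functional nuisance parameter. {\em Econometrica} {\bf 84}, 1571--1612.
\item Bahadur, R.R. \& Savage, L.J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. {\em Ann. Math. Statist.} {\bf 27}, 1115--1122.
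\item Ball, K. (1992). Markov chains, Riesz transforms and Lipschitz maps. {\em Geom. Funct. Anal.} {\bf 2}, 137--172.
\item Barber, R.F. \& Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. {\em Ann. Statist.} {\bf 50}, 2514--2544.
\item Besag, J. \& Clifford, P. (1989). Generalized Monte Carlo significance tests. {\em Biometrika} {\bf 76}, 633--642.
\item Boente, G., Rodriguez, D. \& Sued, M. (2018). Testing equality between several populations covariance operators. {\em Ann. Inst. Statist. Math.} {\bf 70}, 919--950.
\item Chung, E. \& Romano, J.P. (2013). Exact and asymptotically robust permutation tests. {\em Ann. Statist.} {\bf 41}, 484--507.
\item Derumigny, A., Galanis, M., Schipper, W. \& van der Vaart, A. (2025). Bootstrapping not under the null? arXiv:2512.10546.
\item Dutz, D. \& Zhang, X. (2025). Limitations of randomization tests in finite samples. arXiv:2512.07099.
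\item Efron, B. (1981). Nonparametric standard errors and confidence intervals. {\em Canad. J. Statist.} {\bf 9}, 139--158.
\item Fremdt, S., Steinebach, J.G., Horv\'ath, L. \& Kokoszka, P. (2013). Testing the equality of covariance operators in functional samples. {\em Scand. J. Statist.} {\bf 40}, 138--152.
\item Hastings, W.K. (1970). Monte Carlo sampling methods using Markov chains and their applications. {\em Biometrika} {\bf 57}, 97--109.
\item Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. {\em Ann. Math. Statist.} {\bf 23}, 169--192.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.
\item Horv\'ath, L. \& Kokoszka, P. (2012). {\em Inference for Functional Data with Applications.} Springer.
\item Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. {\em Ann. Probab.} {\bf 16}, 305--312.
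\item Panaretos, V.M., Kraus, D. \& Maddocks, J.H. (2010). Second-order comparison of Gaussian random functions and the geometry of DNA minicircles. {\em J. Amer. Statist. Assoc.} {\bf 105}, 670--682.
\item Paparoditis, E. \& Sapatinas, T. (2014). Bootstrap-based $K$-sample testing for functional data. arXiv:1409.4317.
\item Paparoditis, E. \& Sapatinas, T. (2016). Bootstrap-based testing of equality of mean functions or equality of covariance operators for functional data. {\em Biometrika} {\bf 103}, 727--733.
\item Pigoli, D., Aston, J.A.D., Dryden, I.L. \& Secchi, P. (2014). Distances and inference for covariance operators. {\em Biometrika} {\bf 101}, 409--422.
\item Romano, J.P. \& Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. {\em Ann. Statist.} {\bf 28}, 756--778.
\item Thams, N., Saengkyongam, S., Pfister, N. \& Peters, J. (2023). Statistical testing under distributional shifts. {\em J. R. Statist. Soc.} B {\bf 85}, 597--663.
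\item van der Vaart, A.W. (1998). {\em Asymptotic Statistics.} Cambridge University Press.
\item Wang, R. \& Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. {\em Biometrika} {\bf 109}, 1117--1132.
\item Xie, J. \& Huang, D. (2025). A generalized framework for approximate co-sufficient sampling. arXiv:2506.12334.
\item Xu, C., Wood, A.T.A. \& Yang, Y. (2025). Equivalence test for mean functions from multi-population functional data. arXiv:2509.24242.
\item Zhu, Y. \& Duchi, J.C. (2026). Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360.
\end{list}}

\end{document}
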